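\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\Cm}{\mathfrak{C}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\Lt}{\widetilde{L}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Carlitz twists of unbounded rank from the Euler product]
{Twists of the Carlitz module with unbounded\\ analytic rank: a proof from the Euler product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Niedbala Giraudin has shown that the twists of the Carlitz module over $\FF_q$, $q\ge3$, have
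unbounded analytic rank, by expressing the $L$-function of the twist by
$(\theta^{q^n}-\theta)^{q-2}$ as a product over cyclic words of length $n$. The proof starts
from a determinant supplied by the Lefschetz trace formula and classifies the circuits of a
directed graph. We prove the same theorem, for all $q\ge3$ and $n\ge1$, directly from the Euler
product. After a lift to complex roots of unity, a degree count shows that a single monomial
accounts for each coefficient of the logarithm. No trace formula, matrix or graph is needed.
The argument also gives unbounded rank for the twists of every tensor power whose exponent
has base-$q$ digit sum at most $q-2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Cm$ be the Carlitz module over the field $\FF_q$ of characteristic $p$. A polynomial
$P\in\FF_q[\theta]$ free from $(q-1)$-st powers determines a twist $\Cm_P$, with an
$L$-function $L(\Cm_P,t,T)$ and an \emph{analytic rank}
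\[
   r(\Cm_P)\ :=\ \ord_{T=1}L(\Cm_P,t,T).
\]
Grishkov and Logachev asked whether this rank stays bounded when $q$ is fixed and $P$ varies
(\cite[Problem 0.2]{GL16}, \cite[Problem 1.4]{GL25}). Niedbala Giraudin \cite{NG} proved that
it does not, by finding a family whose $L$-functions can be written down.

This note gives a simpler proof of the main theorem of \cite{NG}. For $q\ge3$ and $n\ge1$ let
\[
   N:=q^n,\qquad P_{q,n}:=(\theta^N-\theta)^{q-2},\qquad
   E:=\{\,l : 0\le l\le q-2,\ p\nmid l+1\,\}.
\]
As $\theta^N-\theta$ is separable, $P_{q,n}$ is free from $(q-1)$-st powers. We regard a word
$w\in E^n$ as a sequence $(w_i)_{i\in\ZZ}$ with $w_{i+n}=w_i$, and let $\ZZ/n$ act through the
shift $(\sigma w)_i=w_{i+1}$. An orbit $\nu$ has a \emph{period} $\per(\nu):=|\nu|$ and a
\emph{weight}
\[
   \wt(\nu)\ :=\ \prod_{w\in\nu}(w_0+1)\ \in\ \FF_p^{\times},
\]
which is also the product of the $w_i+1$ over one period of any $w\in\nu$.

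\begin{theorem}[{\cite[Theorem 1]{NG}}]\label{thm:main}
For $q\ge3$ and $n\ge1$, write $P=P_{q,n}$, $R=(N-1)/(q-1)$ and $k=1+(q-2)R$. The following
hold.
\begin{enumerate}
\item[(i)] $\deg P=(q-2)N$ and $\deg P+1=(q-1)k$.
\item[(ii)] The $L$-function is independent of $t$, and is given by
\[
   L(\Cm_P,t,T)\ =\ \prod_{\nu\in E^n/(\ZZ/n)}\bigl(1-\wt(\nu)\,T^{\per(\nu)}\bigr)
   \ \in\ \FF_p[T].
\]
\item[(iii)] Its degree in $T$ is $|E|^n$.
\item[(iv)] $r(\Cm_P)=\sum_{\wt(\nu)=1}p^{\,v_p(\per(\nu))}$.
\end{enumerate}
\end{theorem}

\begin{corollary}[{\cite[Corollaries 2 and 3]{NG}}]\label{cor:unbounded}
For $n$ a power of $p$ one has $r(\Cm_{P_{q,n}})=(q/p)^n(p-1)^{n-1}$. Hence, for each
$q\ge3$, the rank $r(\Cm_P)$ takes arbitrarily large values.
\end{corollary}

As an illustration take $q=n=3$. The orbits of $000$, $111$, $001$, $011$ have weights
$1$, $-1$, $-1$, $1$, so that $L=(1-T)(1+T)(1+T^3)(1-T^3)=(1-T^2)^4$ and $r=4$.

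The proof in \cite{NG}, the only earlier one we know, rests on \cite[Theorem 3.3]{GL16}, where
the Lefschetz trace formula is used to write $L$ as a $k\times k$ determinant. It locates the
nonzero entries of the matrix, shows by digit sums that those involving $t$ lie on no circuit,
identifies the circuits, and expands the determinant along them.

We replace these steps by one observation. The twist is defined by the polynomial
$(t-\theta)(\theta^N-\theta)^{q-2}$, and this has total degree only $q-1$ in the \emph{two}
quantities $\theta$ and $\theta^N$. Its norm from $\FF_{q^d}$ thus has degree $d(q-1)$ in the
$d$ conjugates of $\theta$. That is the critical degree of the Chevalley--Warning theorem, at
which just one monomial survives summation. The terms involving $t$ have too small a degree to
contribute to this monomial, and its coefficient is visibly a sum over periodic words. Since
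we take logarithms, the sum is carried out in characteristic $0$.

The tools are classical. Lifting to roots of unity and summing over them is the first step of
Dwork's method \cite{D}, which Taguchi and Wan \cite{TW} brought to Drinfeld modules.
Lemma \ref{lem:sum} is a form of the digit-sum estimate behind Ax's refinement \cite{A} of
Chevalley--Warning. Some other properties of $L$ are obtained without the trace formula in
\cite[\S7]{GL16}. We follow \cite{NG} for the binomial congruence in Section \ref{sec:lift} and
for the routine passage from (ii) to (iii) and (iv). No result of these papers is assumed: we
use only the definition of $L$.

Sections \ref{sec:euler}--\ref{sec:cor} prove Theorem \ref{thm:main} and its corollary.
Section \ref{sec:tensor} is a complement. It shows that the same computation covers the other
families of \cite{NG}, and some tensor powers left open there.

\section{The Euler product}\label{sec:euler}

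Put $Q(\theta)=P(\theta)(t-\theta)$. The primes of $\FF_q[\theta]$ correspond to the orbits $O$
of $x\mapsto x^q$ on $\Fb$, and in these terms the definition of \cite[\S1]{GL16} reads
\begin{equation}\label{eq:euler}
   L(\Cm_P,t,T)\ =\ \prod_{O\subset\Fb}\Bigl(1-T^{|O|}\prod_{x\in O}Q(x)\Bigr)^{-1}
   \ \in\ \FF_q[t][[T]].
\end{equation}
The bad primes, which are those dividing $P$, contribute the factor $1$.

We shall use the usual formula for the logarithm of such a product. Let $\phi$ be a permutation
of a set whose orbits $O$ are finite, with finitely many of each size, and let $f$ be a function
on that set with values in $\CC[t]$. Then
\begin{equation}\label{eq:log}
   \log\prod_{O}\Bigl(1-T^{|O|}\prod_{x\in O}f(x)\Bigr)^{-1}
   \ =\ \sum_{d\ge1}\frac{T^d}{d}\sum_{\phi^dx=x}\ \prod_{i=0}^{d-1}f(\phi^ix),
\end{equation}
because an orbit of size $a$ on which $f$ has product $u$ contributes
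$\sum_{j\ge1}u^jT^{aj}/j$ to each side.

\section{The polynomial and its lift}\label{sec:lift}

Let $P=P_{q,n}$, and define polynomials with integer coefficients by
\[
   H(X,Y):=\sum_{l\in E}(l+1)X^{q-2-l}Y^l,\qquad
   \Qt(\theta):=(\theta-t)\,H(\theta,\theta^N).
\]
In $\FF_p[[z]]$ we have $(1-z)^{q-2}=(1-z^q)\sum_{l\ge0}(l+1)z^l$. Comparing the terms of
degree at most $q-2$ gives $H\equiv(X-Y)^{q-2}\pmod p$. So $\Qt$ reduces modulo $p$ to
$(-1)^{q-1}Q=Q$.

Let $\mu\subset\CC$ be the group of roots of unity of order prime to $p$. Reduction modulo a
prime above $p$ gives a ring homomorphism $\ZZ[\mu]\to\Fb$. It maps $\mu$ isomorphically onto
$\Fb^{\times}$, because $X^m-1$ remains separable modulo $p$ when $p\nmid m$. Since $Q(0)=0$,
the product \eqref{eq:euler} is therefore the reduction of
\[
   \Lt(T)\ :=\ \prod_{O\subset\mu}\Bigl(1-T^{|O|}\prod_{x\in O}\Qt(x)\Bigr)^{-1}
   \ \in\ \ZZ[\mu][t][[T]],
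\]
where $O$ now runs through the orbits of $x\mapsto x^q$ on $\mu$.

\section{A sum over roots of unity}\label{sec:sum}

Let $d\ge1$, and let $X_0,\dots,X_{d-1}$ be variables whose indices are read modulo $d$.
Degrees and constant terms refer to these variables; $t$ is treated as a scalar.

\begin{lemma}\label{lem:sum}
Suppose that $G\in\CC[t][X_0,\dots,X_{d-1}]$ has no constant term and has total degree at most
$d(q-1)$. If $C$ is its coefficient of $(X_0\cdots X_{d-1})^{q-1}$, then
\[
   \sum_{x\in\CC,\ x^{q^d-1}=1}G\bigl(x,x^q,\dots,x^{q^{d-1}}\bigr)\ =\ (q^d-1)\,C .
\]
\end{lemma}

\begin{proof}
The monomial $(X_0\cdots X_{d-1})^{q-1}$ takes the value $1$ at every $x$. In any other
monomial of $G$, replace a factor $X_i^q$ by $X_{i+1}$ as long as this is possible. Each
replacement preserves the values and lowers the degree. We end with $\prod X_i^{a_i}$, where
$0\le a_i\le q-1$ and the $a_i$ are not all $0$. Nor are they all $q-1$, since either the
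monomial is unchanged or its degree has dropped below $d(q-1)$. Its value is thus $x^a$ with
$0<a=\sum a_iq^i<q^d-1$, and this sums to $0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $d\ge1$. For $x\in\mu$ with $x^{q^d}=x$, the product $\prod_{i=0}^{d-1}\Qt(x^{q^i})$ is the
value at $X_i=x^{q^i}$ of
\[
   G\ :=\ \prod_{i\in\ZZ/d}(X_i-t)\,H(X_i,X_{i+n}).
\]
As $H$ is homogeneous of degree $q-2\ge1$, this polynomial satisfies the hypotheses of
Lemma \ref{lem:sum}, and its part of degree $d(q-1)$ is
\begin{equation}\label{eq:top}
   \prod_{i\in\ZZ/d}\ \sum_{l\in E}(l+1)X_i^{\,q-1-l}X_{i+n}^{\,l}
   \ =\ \sum_{w\colon\ZZ/d\to E}\ \prod_{i\in\ZZ/d}(w_i+1)\,X_i^{\,q-1-w_i+w_{i-n}} .
\end{equation}
The exponents are all $q-1$ exactly when $w_i=w_{i-n}$ for every $i$. Such a $w$ is a sequence
with both $d$ and $n$ as periods, that is, a word of $E^n$ fixed by $\sigma^d$. So
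Lemma \ref{lem:sum} gives
\begin{equation}\label{eq:count}
   \sum_{\substack{x\in\mu\\ x^{q^d}=x}}\ \prod_{i=0}^{d-1}\Qt(x^{q^i})\ =\ (q^d-1)\,C_d,
   \qquad
   C_d:=\sum_{\substack{w\in E^n\\ \sigma^dw=w}}\ \prod_{i=0}^{d-1}(w_i+1).
\end{equation}

Let $Z(T)\in\ZZ[T]$ be the product in (ii), with the weights $\prod_{w\in\nu}(w_0+1)$ computed
in $\ZZ$. Formula \eqref{eq:log} for the shift $\sigma$ on $E^n$, with $f(w)=w_0+1$, says that
$-\log Z(T)=\sum C_dT^d/d$. The same formula for $x\mapsto x^q$ on $\mu$, together with
\eqref{eq:count}, says that $\log\Lt(T)=\sum(q^d-1)C_dT^d/d$. Hence
\[
   \Lt(T)\,Z(qT)\ =\ Z(T).
\]
All three series lie in $\ZZ[\mu][t][[T]]$, and $Z(qT)$ reduces to $1$. Thus $L(\Cm_P,t,T)$ is
the reduction of $Z(T)$, which is (ii).

Part (i) is the identity $(q-1)k=q-1+(q-2)(N-1)=(q-2)N+1$. Part (iii) holds because the weights
are nonzero and the periods add up to $|E|^n$. For (iv), only the factors of weight $1$ vanish
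at $T=1$. Such a factor, of period $p^am$ with $p\nmid m$, equals $(1-T^m)^{p^a}$, and so
vanishes to order $p^a$. \qed

\section{Proof of the corollary}\label{sec:cor}

Let $n$ be a power of $p$. Then $\per(\nu)$ and $n/\per(\nu)$ are powers of $p$, so for
$w\in\nu$ we have
\[
   \prod_{i=0}^{n-1}(w_i+1)\ =\ \wt(\nu)^{n/\per(\nu)}\ =\ \wt(\nu)\qquad\text{in }\FF_p .
\]
By (iv), the rank is the number of words $w\in E^n$ for which this product is $1$. As $l$ runs
through $E$, the residue of $l+1$ takes each value in $\FF_p^{\times}$ exactly $q/p$ times. We
may therefore choose $n-1$ letters freely and the last one in $q/p$ ways. The rank is
$|E|^{n-1}q/p=(q/p)^n(p-1)^{n-1}$, which tends to infinity since $|E|=(p-1)q/p\ge2$. \qed

\section{Arbitrary coefficients and tensor powers}\label{sec:tensor}

For $e\ge1$ and $P\ne0$, the function $L(\Cm_P^{\otimes e},t,T)$ is the product
\eqref{eq:euler} with $Q=P(\theta)(t-\theta)^e$. Removing a $(q-1)$-st power from $P$ inserts
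finitely many Euler factors, none with a zero or a pole at $T=1$, so it does not affect the
rank.

\begin{theorem}\label{thm:tensor}
Let $e\ge1$ have base-$q$ digit sum $c\le q-2$. Let $F\in\FF_q[X,Y]$ have total degree $q-1-c$
and leading form $\sum_{l\in S}b_lX^{q-1-c-l}Y^l$, with all $b_l\ne0$. Then for
$P=F(\theta,\theta^N)$,
\[
   L(\Cm_P^{\otimes e},t,T)\ =\ \prod_{\nu\in S^n/(\ZZ/n)}
   \Bigl(1-T^{\per(\nu)}\prod_{w\in\nu}\bigl((-1)^cb_{w_0}\bigr)\Bigr).
\]
If $S=\{0,\dots,q-1-c\}$, every $b_l$ is $(-1)^c$, and $n$ is a power of $p$, the analytic rank
is $(q-c)^n$. In particular the twists of $\Cm^{\otimes e}$ have unbounded analytic rank.
\end{theorem}

\begin{proof}
Split $e$ into its digits, $e=q^{j_1}+\dots+q^{j_c}$ (a standard device; compare
\cite[Remark 2.2.7]{GL16}). Lift the coefficients of $F$ to $\mu\cup\{0\}$, marking lifts with
a tilde, and put
\[
   \Qt(\theta)=\widetilde F(\theta,\theta^N)\prod_{m=1}^{c}\bigl(t^{q^{j_m}}-\theta^{q^{j_m}}\bigr),
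   \qquad
   G=\prod_{i\in\ZZ/d}\Bigl(\widetilde F(X_i,X_{i+n})
     \prod_{m=1}^{c}\bigl(t^{q^{j_m}}-X_{i+j_m}\bigr)\Bigr).
\]
Then $\Qt$ reduces to $Q$, and the product $\Lt$, now taken over the orbits in $\mu\cup\{0\}$,
reduces to $L$. The polynomial $G$ has degree at most $d(q-1)$. Since
$\prod_iX_{i+j}=\prod_iX_i$ for every $j$, its part of that degree is \eqref{eq:top} with $S$
in place of $E$ and $(-1)^c\tilde b_l$ in place of $l+1$. Make the same replacements in $C_d$
and $Z$. Applying Lemma \ref{lem:sum} to $G$ minus its constant term $\Qt(0)^d$, we get
\[
   \sum_{x\in\CC,\ x^{q^d}=x}\ \prod_{i=0}^{d-1}\Qt(x^{q^i})\ =\ (q^d-1)\,C_d+q^d\,\Qt(0)^d .
\]
By \eqref{eq:log} this means $\Lt(T)\,Z(qT)\,\bigl(1-q\Qt(0)T\bigr)=Z(T)$, and reduction gives
the formula. In the special case each factor is $(1-T)^{\per(\nu)}$, so $L=(1-T)^{(q-c)^n}$.
\end{proof}

This contains the product formulas of \cite[Sections 9 and 11]{NG}, which concern the exponents
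$e=cq^j$. Question (2) of \cite[Section 13]{NG} asks whether the ranks are bounded for the other
exponents. Theorem \ref{thm:tensor} answers it in the negative when the digit sum is at most
$q-2$, for example for $q=4$, $e=5$. It says nothing about the smallest case of that question,
$q=3$, $e=2$, where the factor $(t-\theta)^e$ already has degree $q-1$.

\end{document}
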